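\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Effb}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Linear generation via the Segre embedding]{Linear generation of cones of cycles \\ via the Segre embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Coskun, Lesieutre and Ottem that the pseudoeffective cone of $k$-cycles on the blow-up of $\P^n$ at $r \leq \max(n+2, n+\frac{n}{k})$ linearly general points is spanned by classes of linear spaces. The proof consists of one dimension count and B\'ezout's theorem. It works for all $r \leq 2n-k+1$, which is the optimal bound and the one those authors predicted.
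\end{abstract}

\maketitle

\section{Introduction}

Point blow-ups of projective space are among the few varieties on which cones of cycles of intermediate dimension can be computed. Their study was begun by Coskun, Lesieutre and Ottem \cite{CLO}, and has since been extended to blow-ups of Grassmannians \cite{Kopper}, of $\P^n$ along lines \cite{PP}, and of $(\P^1)^n$ \cite{BU1}, \cite{BU2}. Our purpose is to give a simpler proof of the main theorem of \cite{CLO}.

Fix integers $1 \leq k \leq n-1$. Given a set $\Gamma \subset \P^n$ of $r$ points, write $X_\Gamma^n$ for the blow-up with center $\Gamma$, and $\Effb_k(X_\Gamma^n)$ for the closed convex cone spanned by the numerical classes of its $k$-dimensional subvarieties. The set $\Gamma$ is \emph{linearly general} if any $n+1$ or fewer of its points are linearly independent.

\begin{definition}
A \emph{linear class} is the class of a $k$-plane in an exceptional divisor, or of the strict transform of a $k$-plane in $\P^n$. Following \cite{CLO}, we call $\Effb_k(X_\Gamma^n)$ \emph{linearly generated} if the linear classes span it as a cone.
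\end{definition}

\begin{theorem*}[\ref{thm-main}]
The cone $\Effb_k(X_\Gamma^n)$ is linearly generated for every linearly general set $\Gamma \subset \P^n$ of $r \leq 2n-k+1$ points.
\end{theorem*}

This contains \cite[Theorem 3.1]{CLO}, which has the same conclusion for $r \leq \max(n+2, n+\frac{n}{k})$. Indeed,
\[
(2n-k+1)-(n+2) = n-k-1 \geq 0, \qquad (2n-k+1) - \Big(n+\frac nk\Big) = \frac{(k-1)(n-k)}{k} \geq 0.
\]
Both differences are positive unless the cycles are curves or divisors. Coskun, Lesieutre and Ottem asked whether their theorem holds up to $2n-k+1$ points, and showed that it can fail for one point more (see Example \ref{ex-sharp}). By separate arguments, they settled the case of surfaces in $\P^4$ \cite[\S 3]{CLO} and the case of very general points \cite[\S 4]{CLO}. Theorem \ref{thm-main} answers their question in all cases. Recent progress on these cones concerns very general points \cite{BU2}, \cite{LU}; for arbitrary linearly general points, we know of no proof other than the original one.

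That proof is an induction on $n$ and $k$ by hyperplane sections. It treats curves using quadrics through $\Gamma$ and divisors using rational normal curves. It also needs separate steps for $r \leq n+1$, for $r \leq n+\frac nk$ and for $r=n+2$, the last of which rests on a bound for multiplicities along lines. We need none of these steps. As in \cite{CLO}, the problem is to show that
\[
\sum_{p \in \Gamma} \mult_p Y \leq (k+1) \deg Y
\]
for every $k$-dimensional variety $Y \subset \P^n$. Our observation is that the right side is the degree of $\P^1 \times Y$ in the Segre embedding. We lift each $p \in \Gamma$ to a general point of $\P^1 \times \{p\}$. A dimension count shows that the span of the lifts meets $\P^1 \times Y$ in a finite set, and B\'ezout's theorem then gives the inequality. This argument grew out of the suggestion in \cite[\S 3]{CLO} to intersect $Y$ with scrolls through $\Gamma$ (see Remark \ref{rem-scroll}).

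\subsection*{The organization of the paper} In \S \ref{sec-prelim}, we fix notation and prove two standard lemmas. In \S \ref{sec-main}, we prove Theorem \ref{thm-main} and recall why its bound is sharp.

\section{Preliminaries}\label{sec-prelim}

This section contains the standard material that we need. Varieties are irreducible and defined over $\C$, and $\mult_p Y = 0$ when $p \notin Y$.

\subsection*{Cycle classes on $X_\Gamma^n$}
Let $\Gamma = \{p_1, \dots, p_r\}$, and let $E_i \cong \P^{n-1}$ be the exceptional divisor over $p_i$. Write $H_k$ for the class of a general $k$-plane of $\P^n$ and $E_{i,k}$ for the class of a $k$-plane in $E_i$. The class of a $k$-dimensional subvariety of $E_i$ is a positive multiple of $E_{i,k}$. A $k$-dimensional subvariety of $X_\Gamma^n$ lying in no $E_i$ is the strict transform of a variety $Y \subset \P^n$, and by \cite[Cor.\ 6.7.1]{Fulton} its class is
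\begin{equation}\label{eq-class}
aH_k - \sum_{i=1}^r b_i E_{i,k}, \qquad \text{where } a = \deg Y \text{ and } b_i = \mult_{p_i} Y.
\end{equation}

\subsection*{Two easy lemmas}
The first lemma is also used in \cite[\S 2]{CLO}. We prove it by the wrap-around rule from scheduling theory \cite{McNaughton}.

\begin{lemma}\label{lem-deal}
Let $a \geq 1$ and $b_1, \dots, b_r$ be integers with $0 \leq b_i \leq a$ and $\sum b_i \leq (k+1)a$. Then $aH_k - \sum b_i E_{i,k}$ is a sum of linear classes.
\end{lemma}

\begin{proof}
Take $b_1$ cards labeled $1$, followed by $b_2$ cards labeled $2$, and so on, and deal them cyclically into $a$ piles. Each pile receives at most $k+1$ cards, and these have distinct labels because $b_i \leq a$. The given class is therefore a sum of $a$ classes $H_k - \sum_{i \in I} E_{i,k}$ with $|I| \leq k+1$. Such a class is that of the strict transform of a $k$-plane through $\{p_i\}_{i \in I}$, plus $E_{j,k}$ for each further point $p_j$ on this $k$-plane.
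\end{proof}

The second lemma is a form of B\'ezout's theorem.

\begin{lemma}\label{lem-bezout}
If a linear space $\Lambda \subset \P^N$ meets a projective variety $Z \subset \P^N$ in a finite set, then $\sum_{q \in \Lambda \cap Z} \mult_q Z \leq \deg Z$.
\end{lemma}

\begin{proof}
No positive-dimensional subvariety of $Z$ lies in $\Lambda$. Hence, cutting successively with $\dim Z$ general hyperplanes through $\Lambda$, we obtain a linear space $\Lambda' \supseteq \Lambda$ of codimension $\dim Z$ that meets $Z$ in a finite set. The local intersection numbers of $\Lambda'$ and $Z$ add up to $\deg Z$ \cite[Prop.\ 8.4]{Fulton}, and the one at $q$ is at least $\mult_q Z$ \cite[Cor.\ 12.4]{Fulton}.
\end{proof}

\section{Linearly general points}\label{sec-main}

We now prove the main result.

\begin{theorem}\label{thm-main}
The cone $\Effb_k(X_\Gamma^n)$ is linearly generated for every linearly general set $\Gamma \subset \P^n$ of $r \leq 2n-k+1$ points.
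\end{theorem}

Use the Segre embedding to view $\P^1 \times \P^n$ as the locus of rank one tensors in $\P^{2n+1} = \P(\C^2 \otimes \C^{n+1})$. For $t = (t_1, \dots, t_r) \in (\P^1)^r$, let $\Lambda_t \subseteq \P^{2n+1}$ be the linear span of the points $(t_1,p_1), \dots, (t_r,p_r)$.

\begin{lemma}\label{lem-finite}
Let $\Gamma$ be as in Theorem \ref{thm-main}, let $Y \subset \P^n$ be a $k$-dimensional projective variety, and put $Z = \P^1 \times Y$. Then $\Lambda_t \cap Z$ is finite for general $t$.
\end{lemma}

\begin{proof}
Choose vectors $x_i \in \C^{n+1}$ representing the $p_i$. Every point of $\Lambda_t$ is represented by a tensor
\begin{equation}\label{eq-tensor}
\sum_{i \in I} v_i \otimes x_i, \qquad v_i \in \C^2 \setminus \{0\}, \quad [v_i] = t_i,
\end{equation}
for some nonempty $I \subseteq \{1, \dots, r\}$. There are finitely many choices of $I$. It thus suffices to fix one, say with $m$ elements, and to show that for general $t$ only finitely many points of $Z$ have the form \eqref{eq-tensor}.

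If $m \leq n$, the vectors $\{x_i\}_{i \in I}$ are independent, so the rank of \eqref{eq-tensor} is the dimension of the span of the $v_i$. When the $t_i$ are distinct, rank one forces $m=1$, and the point is $(t_i,p_i)$.

If $m \geq n+1$, the vectors $\{x_i\}_{i \in I}$ span $\C^{n+1}$, so the linear map
\[
(\C^2)^I \longrightarrow \C^2 \otimes \C^{n+1}, \qquad (v_i) \longmapsto \sum_{i \in I} v_i \otimes x_i
\]
is surjective. Let $W$ be the preimage of the affine cone over $Z$. This cone has dimension $k+2$, and $m \leq 2n-k+1$, so
\[
\dim W = (k+2) + 2m - 2(n+1) \leq m+1.
\]
Consequently, the fiber of the map
\[
W \cap (\C^2 \setminus \{0\})^I \longrightarrow (\P^1)^I, \qquad (v_i) \longmapsto ([v_i])
\]
over a general point $(t_i)_{i \in I}$ is empty or has dimension at most one. The fiber is invariant under scalar multiplication, so it lies in finitely many lines through the origin of $(\C^2)^I$. Each of these lines gives at most one point of $Z$, and every point of $Z$ of the form \eqref{eq-tensor} arises in this way.
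\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The linear classes are effective and finite in number, so they span a closed subcone of $\Effb_k(X_\Gamma^n)$. We must show that it contains the class \eqref{eq-class} for every $k$-dimensional projective variety $Y \subset \P^n$. Lemma \ref{lem-bezout}, applied to $Y$ and $\Lambda = \{p_i\}$, gives $b_i \leq a$.

Let $Z = \P^1 \times Y \subset \P^{2n+1}$, and let $h$ and $H$ be the hyperplane classes of $\P^1$ and $\P^n$. Since $h^2$ and $H^{k+1}$ vanish on $Z$,
\[
\deg Z = (h+H)^{k+1} \cdot Z = (k+1)a.
\]
Near $(t_i,p_i)$, the variety $Z$ is the product of $Y$ with an affine line, so its multiplicity there is $b_i$. For general $t$, Lemma \ref{lem-finite} allows us to apply Lemma \ref{lem-bezout} to $Z$ and $\Lambda_t$, and we obtain
\[
\sum_{i=1}^r b_i \leq (k+1)a.
\]
By Lemma \ref{lem-deal}, the class \eqref{eq-class} is a sum of linear classes.
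\end{proof}

\begin{example}\label{ex-sharp}
The bound is sharp for all $n$ and $k$, as the following version of an example in \cite[\S 3]{CLO} shows. Let $\Gamma$ consist of $r > 2n-k+1$ points of a rational normal curve $C \subset \P^n$. Then $\Gamma$ is linearly general, so every linear class $aH_k - \sum b_i E_{i,k}$ satisfies $\sum b_i \leq (k+1)a$. Let $Y$ be the cone over $C$ whose vertex is the span of $p_1, \dots, p_{k-1}$, with $Y = C$ if $k=1$. It has dimension $k$ and degree $a = n-k+1$, it has multiplicity $a$ along the vertex, and it contains $\Gamma$. Thus
\[
\sum_{i=1}^r \mult_{p_i} Y \geq (k-1)a + (r-k+1) > (k+1)a,
\]
and $\Effb_k(X_\Gamma^n)$ is not linearly generated.
\end{example}

\begin{remark}\label{rem-scroll}
Coskun, Lesieutre and Ottem proposed to reach the bound $2n-k+1$ by finding, for each $k$-cycle on $X_\Gamma^n$, a scroll of dimension $n-k$ and degree $k+1$ through $\Gamma$ whose strict transform meets the cycle in a finite set. Scrolls through linearly general points had been constructed by Eisenbud and Popescu using the Gale transform \cite{EP}. A general linear section of $\P^1 \times \P^n$ of codimension $k+1$ projects to a scroll of this dimension and degree, so our proof may be read as a version of their proposal. By intersecting in $\P^{2n+1}$, we replace the scroll with a linear space, and we never have to control its irreducibility, its singularities or its tangent spaces along $\Gamma$.
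\end{remark}

\end{document}
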